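\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fl}{\operatorname{Fix}_{\ell}}
\newcommand{\FL}{\operatorname{Fix}_{L}}

\title[Fixed Copies and Factorization]
{Fixed Copies and Factorization for Arbitrary Operators Between Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

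\begin{document}

\begin{abstract}
Let \(1\le p<2\), and let \(T\) be any bounded operator on \(H^p\). We prove that if \(T\) fixes a copy of \(L^r(0,1)\) for a single \(r<2\), or of any rearrangement invariant space on \((0,1)\) other than \(L^2\), then the identity of \(H^p\) factors through \(T\). The same holds for operators on \(L^p\), including \(L^1\). If \(T\) fixes a copy of \(\ell^r\) for a single \(r\in(p,2)\), then the identity of Rosenthal's space \(X_p\) factors through \(T\). These results strengthen theorems of Enflo and Starbird, of Johnson, Maurey, Schechtman, and Tzafriri, of M\"uller, and of Johnson and Schechtman. We deduce the complete list of the pairs of fixed-copy exponent sets of bounded operators \(H^p\to H^q\), \(1\le p,q<\infty\); Shi and Li had determined these sets for composition operators. The main tool is a transfer theorem: for an operator from \(H^p\) into any space with an unconditional basis, each of the two exponent sets contains either all of \((p,2)\) or none of it.
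\end{abstract}
\maketitle

\section{Introduction and main results}

Let \(H^p\), \(1\le p<\infty\), be the Hardy space of the unit disk, and write \(L^p=L^p(0,1)\). Scalars are complex, operators are linear and bounded, and \(\simeq\) denotes isomorphism. For \(1<p<\infty\) one has \(H^p\simeq L^p\), so our statements about these Hardy spaces are also statements about \(L^p\). The endpoint spaces differ: \(L^1\) does not embed in \(H^1\) \cite{KwP}.

An operator \(T:X\to Y\) \emph{fixes a copy} of \(Z\) if \(TJ\) is bounded below for some operator \(J:Z\to X\). The identity of \(Z\) \emph{factors through} \(T\) if \(VTU=\Id_Z\) for some operators \(U\) and \(V\). The second property is the stronger one, since it provides a fixed copy that is complemented and has a complemented image.

Laitila, Nieminen, Saksman, and Tylli \cite{LNST} determined when a composition operator on \(H^p\) fixes a copy of \(\ell^p\), \(\ell^2\), or \(L^p\). Shi and Li \cite{SL} introduced the \emph{fixed-copy exponent sets}
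\[
\begin{aligned}
\Fl(T)&=\{r\in[1,\infty):T\text{ fixes a copy of }\ell^r\},\\
\FL(T)&=\{r\in[1,\infty):T\text{ fixes a copy of }L^r\},
\end{aligned}
\]
and computed them for all bounded composition operators \(H^p\to H^q\). In their tables the exponents strictly between \(p\) and \(2\) always occur together. On \(H^p\), \(1<p<2\), they occur only if the operator fixes a copy of the whole space. The proofs in \cite{SL} use the boundary values of the symbol, and so do not show whether this rigidity is due to the operators or to the spaces.

For general operators the classical results concern the exponent \(p\) itself. If an operator on \(X\) fixes a copy of \(X\), then the identity of \(X\) factors through it. This was proved for \(X=L^1\) by Enflo and Starbird \cite{ES} (see also Kalton \cite{Ka78}), for \(X=L^p\), \(1<p<\infty\), by Johnson, Maurey, Schechtman, and Tzafriri \cite[Theorem~9.1]{JMST}, and for \(X=H^1\) by M\"uller \cite{Mu88}. For intermediate exponents, Johnson and Schechtman \cite{JS} proved that an operator on \(L^p\) which fixes a copy of \(\ell^r\), \(1<p<r<2\), fixes a copy of \(\ell^p\).

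This leaves two questions. Does one intermediate exponent force the others? Can a copy of \(\ell^r\) or \(L^r\), which is never complemented and contains no \(\ell^p\), force the operator to factor a large identity? We answer both affirmatively.

\medskip\noindent\textbf{The test spaces.}
An \emph{r.i.\ space} is the complexification of a rearrangement invariant function space on \((0,1)\) in the sense of \cite{LT}. It is \emph{non-Hilbertian} if it is not \(L^2\) with an equivalent norm. Let \(\Gamma=\N\times\{0,1,2,\dots\}\), with weights \(w_{(j,k)}=2^{-k}\), and put \(w(F)=\sum_{\gamma\in F}w_\gamma\). For \(1\le p<2\), let \(X_p\) be the space of families \(a=(a_\gamma)_{\gamma\in\Gamma}\) with finite norm
\[
\|a\|_{X_p}=\inf_{a=a'+a''}
\Big\{\Big(\sum w_\gamma|a'_\gamma|^p\Big)^{1/p}
+\Big(\sum w_\gamma|a''_\gamma|^2\Big)^{1/2}\Big\}.
\]
For \(p>1\) this is Rosenthal's space \cite{Ro}. For \(p=1\), spaces of this kind were studied in \(H^1\) by M\"uller and Schechtman \cite{MS}.

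\subsection*{Classification I} We begin with operators on a single space.

\begin{theoremA}
Let \(1\le p<2\), and let \(T\) be an operator on \(H^p\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(T\) fixes a copy of \(\ell^r\) for some \(r\in(p,2)\);
\item \(\Fl(T)=[p,2]\);
\item the identity of \(X_p\) factors through \(T\).
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(T\) fixes a copy of \(L^r\) for some \(r<2\);
\item \(T\) fixes a copy of some non-Hilbertian r.i.\ space;
\item the identity of \(H^p\) factors through \(T\).
\end{enumerate}
\end{enumerate}
Part \textup{(ii)} remains true with \(L^1\) in place of \(H^p\).
\end{theoremA}

The hypotheses are sharp. A projection onto \(\ell^p\oplus\ell^2\) shows that \(r=p\) and \(r=2\) must be excluded in (i), and that \(L^2\) must be excluded in (ii). No other r.i.\ space is exceptional, however close to \(L^2\) it may be.

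\subsection*{The transfer theorem}

The passage from one exponent to another requires very little of the target space.

\begin{theoremB}
Let \(1\le p<2\), let \(Y\) be a Banach space with an unconditional basis, and let \(T:H^p\to Y\) be an operator.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(T\) fixes a copy of \(\ell^r\) for some \(r\in(p,2)\), then it fixes a copy of \(\ell^s\) for every \(s\in(p,2)\). If \(Y\) has cotype \(2\), it also fixes a copy of \(\ell^2\).
\item If \(T\) fixes a copy of some non-Hilbertian r.i.\ space, then it fixes a copy of every closed subspace of \(H^p\) that contains no copy of \(\ell^p\). In particular, \((p,2]\subset\FL(T)\).
\end{enumerate}
\end{theoremB}

We do not know whether the assumption on \(Y\) can be dropped.

\subsection*{Classification II} We can now describe the exponent sets of all operators between Hardy spaces.

\begin{theoremC}
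Let \(1\le p,q<\infty\). The pairs \((\Fl(T),\FL(T))\) that occur for operators \(T:H^p\to H^q\) are exactly the following.
\[
\begin{array}{c|c|c|c}
\textup{Row}&\textup{Range}&\Fl(T)&\FL(T)\\
\hline
1&\textup{all }p,q&\varnothing&\varnothing\\
2&\textup{all }p,q&\{2\}&\{2\}\\
3&p=q\ne2\ \textup{ or }\ q<p<2&\{p\}&\varnothing\\
4&p=q\ne2\ \textup{ or }\ q<p<2&\{p,2\}&\{2\}\\
5&p=q>2&\{2,p\}&\{2,p\}\\
6&q\le p<2&[p,2]&\{2\}\\
7&q\le p<2&[p,2]&[p,2]\setminus\{1\}\\
8&q<p<2&(p,2]&\{2\}\\
9&q<p<2&(p,2]&(p,2]\\
10&q<p<2&[p,2]&(p,2]
\end{array}
\]
\end{theoremC}

By \cite{SL}, composition operators occur only in rows 1, 2, 3, 5, 7, and 9. Thus the joint appearance of the intermediate exponents is due to the spaces, whereas the absence of row 6 is special to composition operators.

Let \(\mathcal S_Z(H^p)\) denote the class of operators on \(H^p\) that fix no copy of \(Z\).

\begin{corollaryD}
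Let \(1\le p<2\) and \(p<r<2\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The classes \(\mathcal S_{\ell^r}(H^p)\subsetneq\mathcal S_{L^r}(H^p)\) do not depend on \(r\).
\item A complemented subspace of \(H^p\) that contains \(\ell^r\) contains a complemented copy of \(X_p\). A complemented subspace of \(H^p\), or of \(L^1\), that contains a non-Hilbertian r.i.\ space is isomorphic to the whole space.
\item If \(T\in\mathcal S_{\ell^r}(H^p)\) is bounded below on a closed subspace \(M\), then either \(M\) contains \(\ell^p\), or \(M\) has type \(u\) for every \(u<2\).
\end{enumerate}
\end{corollaryD}

In particular, for \(1<p<2\) the complemented subspaces of \(L^p\) constructed by Bourgain, Rosenthal, and Schechtman \cite{BRS} contain no r.i.\ space except \(L^2\).

\subsection*{Comparison with the earlier theory}

The theorems of \cite{ES,JMST,Mu88} assume that a copy of the whole space is fixed. Theorem~A(ii) reaches their conclusion from any non-Hilbertian r.i.\ space. For \(1<p<2\), it identifies \(\mathcal S_{L^r}(L^p)\) with the largest proper ideal of operators on \(L^p\), described by Dosev, Johnson, and Schechtman \cite{DJS}. Theorem~A(i) replaces the fixed copy of \(\ell^p\) in \cite{JS} by a factorization of \(\Id_{X_p}\), and includes \(H^1\). Corollary~D(iii) extends the main theorem of \cite{JS}, which concerns operators that fix no copy of \(\ell^p\).

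Several ingredients are classical. The random measure of Section~\ref{sec:measure}, built from convex combinations of square functions, goes back to \cite{JMST}; see also \cite{Ka93,DJS}. For \(p>1\), Proposition~\ref{prop:Hp} is essentially contained in \cite{JMST,DJS}. The exhaustion argument in Proposition~\ref{prop:seq} is Nikishin's \cite{Ni}, the idea of comparing an \(L^p\) bound with an \(L^2\) bound appears in \cite{JS}, and the last step of Section~\ref{sec:L1} is Kalton's \cite{Ka78}. The additional step here is to cut a given embedding into a part that is bounded for the exponent \(p\) and a remainder that is small on suitable test vectors.

\subsection*{Outline of the proof of Theorem B}

We work with dyadic square functions. For a copy of \(\ell^r\), a weak-type estimate shows that a unit vector is carried mainly by the values of size about \(1\) of its summands. We keep only these values. The resulting pieces satisfy bounds that no longer involve \(r\), and they can be reassembled into a copy of \(\ell^s\).

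For a copy of a non-Hilbertian r.i.\ space, the limiting square functions form a purely atomic random measure. Keeping finitely many atoms gives an operator \(U\) that is bounded on \(H^p\). The discarded atoms have little effect on functions with bounded square function, so \(TU\) retains a lower bound on such functions.

\subsection*{Outline of the proofs of Theorems A and C}

When the target is \(H^p\), these lower bounds yield a left inverse on a suitable subspace. On \(L^1\) we compare the random measures of the copy and of its image through the kernel of \(T\). Theorem~C then follows from the classical restrictions on subspaces and explicit examples.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:measure} constructs the random measure. Theorem~B is proved in Section~\ref{sec:transfer}, and Theorem~A in Sections~\ref{sec:diag} and~\ref{sec:L1}. Section~\ref{sec:class} proves Theorem~C and Corollary~D. The symbols \(\lesssim\) and \(\asymp\) denote estimates whose constants depend only on the data fixed in the argument at hand.

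\section{Banach and Hardy spaces}\label{sec:prelim}

We use the following classical facts. If \(\ell^r\) embeds in \(H^u\), then
\begin{equation}\label{eq:ambient}
u\le r\le2\quad\text{or}\quad r\in\{2,u\};
\end{equation}
see \cite[Section~6.4]{AK}. If \(1\le p<r\le2\), then \(L^r\) embeds in \(H^p\) \cite{KwP}. Moreover, \(H^p\simeq\ell^p(H^p)\), and \(H^p\) has a complemented copy of \(\ell^p\oplus\ell^2\).

\subsection{The dyadic model}

We identify \((0,1)\), up to a null set, with the Cantor set \(\Delta\), so that dyadic intervals are compact and open. Let \(\DD_n\) be the set of dyadic intervals of \emph{level} \(n\), that is, of measure \(2^{-n}\), and let \(\DD=\bigcup_{n\ge0}\DD_n\). A \emph{dyadic set} is a finite union of dyadic intervals. Let \(h_I\) be the Haar function with \(|h_I|=\one_I\), and put \(r_n=\sum_{I\in\DD_n}h_I\).

A \emph{block} is a finite sum \(f=\sum f_Ih_I\), and its \emph{Haar support} is \(\{I:f_I\ne0\}\). Blocks are \emph{disjoint} if their Haar supports are. Put
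\[
Sf=\Big(\sum|f_I|^2\one_I\Big)^{1/2},\qquad \|f\|_{\HH^p}=\|Sf\|_p,
\]
and let \(\HH^p\) be the completion of the blocks in this norm. The Haar system is a \(1\)-unconditional basis of \(\HH^p\). For \(1<p<\infty\) we have \(\|f\|_{\HH^p}\asymp\|f\|_p\) by Paley's inequality, and \(\HH^1\simeq H^1\) by Maurey's theorem \cite{Ma}; see also \cite{Mu05}. Hence we may replace \(H^p\) by \(\HH^p\) for all \(1\le p<\infty\).

For disjoint blocks \(f_n\) we have \(S(\sum f_n)^2=\sum(Sf_n)^2\). Therefore, for \(1\le p\le2\),
\begin{equation}\label{eq:upper}
\Big\|\sum f_n\Big\|_{\HH^p}^p\le\sum\|f_n\|_{\HH^p}^p,
\qquad
\Big\|\sum f_n\Big\|_{\HH^p}^2\le\sum\|f_n\|_2^2.
\end{equation}
Call a family \((\eps_I)_{I\in\DD}\) of positive numbers \emph{\(\eps\)-small} if \(\sum\eps_I/|I|\le\eps\). Since \(|f_I||I|\) is at most \(\|f\|_1\) and at most \(\|Sf\|_1\), such a family satisfies
\begin{equation}\label{eq:small}
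\sum\eps_I|f_I|\le\eps\min\{\|f\|_1,\|Sf\|_1\}.
\end{equation}

For a block \(f\) and \(\lambda>0\), define \(\tau_\lambda f=\sum m_If_Ih_I\), where \(m_I\in[0,1]\) satisfies
\[
m_I^2|f_I|^2=\min\Big\{\lambda^2,\sum_{K\supseteq I}|f_K|^2\Big\}
-\min\Big\{\lambda^2,\sum_{K\supsetneq I}|f_K|^2\Big\}.
\]
These differences telescope, so \(S\tau_\lambda f=\min\{Sf,\lambda\}\).

\begin{lemma}\label{lem:KP}
If a closed subspace \(M\subset\HH^p\) contains no copy of \(\ell^p\), then there is \(\theta\in(0,1)\) such that \(|\{Sf>\theta\}|>\theta\) for every unit vector \(f\in M\).
\end{lemma}

\begin{proof}
This is the Kadec--Pe{\l}czy\'nski argument \cite{KP}. Embed \(\HH^p\) isometrically in \(L^p(\ell^2)\) by \(f\mapsto(f_I\one_I)_I\). If the assertion fails, there are unit vectors in \(M\) that tend to zero in measure. A subsequence is a small perturbation of a disjointly supported sequence, and therefore spans \(\ell^p\).
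\end{proof}

\begin{lemma}\label{lem:UI}
Let \(1\le p<r\le2\), and let \(\psi_n\ge0\) be functions on a finite measure space with \(\|(\sum|a_n|^2\psi_n^2)^{1/2}\|_p\lesssim\|a\|_{\ell^r}\). Then the functions \((\sum|a_n|^2\psi_n^2)^{p/2}\), \(\|a\|_{\ell^r}\le1\), are uniformly integrable.
\end{lemma}

\begin{proof}
Otherwise there is \(\delta>0\) such that, for every \(N\), one can find \(N\) of these functions with integrals at least \(\delta\) over pairwise disjoint sets. Let \(a\) be the coordinatewise maximum of the moduli of their coefficient sequences. Then \(\|a\|_{\ell^r}\le N^{1/r}\), so \(N\delta\lesssim N^{p/r}\). This fails for large \(N\).
\end{proof}

\subsection{Perturbations and faithful systems}

Write \(W\prec T\) if \(W-VTU\) is compact for some operators \(U\) and \(V\).

\begin{lemma}\label{lem:compact}
Let \(W\prec T\), and let \(Z\) be isomorphic to its hyperplanes. If \(W\) fixes a copy of \(Z\), then so does \(T\). If \(\Id_Z\) factors through \(W\), then it factors through \(T\).
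\end{lemma}

\begin{proof}
A compact perturbation of an operator that is bounded below is bounded below on a subspace of finite codimension. A compact perturbation of \(\Id_Z\) maps a subspace of finite codimension isomorphically onto a complemented subspace. Every closed subspace of finite codimension in \(Z\) is isomorphic to \(Z\).
\end{proof}

The lemma applies to every space that has a complemented copy of some \(\ell^s\), in particular to \(\HH^p\) and \(X_p\).

We always renorm \(Y\) so that its basis is \(1\)-unconditional. An operator \(W\) from \(\HH^p\) or \(X_p\) into \(Y\) is called \emph{disjoint} if it maps the basis vectors to finitely supported vectors with pairwise disjoint supports. In that case
\begin{equation}\label{eq:monotone}
\|Wa\|\le\|Wb\|\quad\text{whenever }|a|\le|b|\text{ coordinatewise}.
\end{equation}

A \emph{faithful system} is constructed by running through \(\DD\) in its usual order. Start with \(\Delta_\Delta=\Delta\). Given \(\Delta_I\), choose an integer \(n_I\) larger than those chosen before, and put \(\Delta_{I^\pm}=\Delta_I\cap\{r_{n_I}=\pm1\}\), where \(I^\pm=\{h_I=\pm1\}\). The map \(\Theta h_I=r_{n_I}\one_{\Delta_I}\) preserves the distributions of both \(f\) and \(Sf\).

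\begin{lemma}\label{lem:faithful}
Let \(R\) be a linear map from the blocks into \(Y\) with \(\|Rf\|\lesssim\|f\|_2\), and let \(\eps_I>0\). There are a faithful system and finitely supported vectors \(y_I\in Y\), with pairwise disjoint supports, such that \(\|R\Theta h_I-y_I\|\le\eps_I\).
\end{lemma}

\begin{proof}
Once \(\Delta_I\) is known, \(R(r_n\one_{\Delta_I})\) tends weakly to zero. Choose \(n_I\) so that this vector is very small on the finitely many coordinates already used. Delete these coordinates and a small tail to obtain \(y_I\).
\end{proof}

\subsection{Rearrangement invariant spaces}

We normalize r.i.\ spaces by \(\|\one\|_Z=1\), so that \(\|g\|_1\le\|g\|_Z\).

\begin{lemma}\label{lem:ri}
Let \(Z\) be a non-Hilbertian r.i.\ space of cotype \(2\). Then \(\|g\|_Z\lesssim\|g\|_2\) for dyadic step functions \(g\), and
\begin{equation}\label{eq:fund}
\inf_{d\ge1}2^{d/2}\|\one_{(0,2^{-d})}\|_Z=0.
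\end{equation}
Moreover, averaging over independent signs,
\begin{equation}\label{eq:MK}
\mathbb E\Big\|\sum\pm f_Ih_I\Big\|_Z\asymp\|Sf\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
A Banach lattice of cotype \(2\) is \(2\)-concave \cite[1.f.16]{LT}, and \eqref{eq:MK} is Maurey's version of Khintchine's inequality \cite[1.d.6]{LT}. Applying \(2\)-concavity to the \(2^d\) cyclic shifts of a step function \(g\) of level \(d\) gives \(\|g\|_Z\lesssim\|g\|_2\). If \eqref{eq:fund} failed, then \(2\)-concavity applied to the functions \(g\one_I\), \(I\in\DD_d\), would give the reverse inequality. Since \(Z\) is order continuous, dyadic step functions are dense, and \(Z\) would be Hilbertian.
\end{proof}

\section{Random measures and atoms}\label{sec:measure}

\begin{proposition}\label{prop:measure}
Let \(1\le p<2\), and let \(Z\) be an r.i.\ space satisfying \eqref{eq:fund}. Let \(\phi_I\ge0\), \(I\in\DD\), be functions on a finite measure space \((\Omega,\mu)\) such that, for all blocks \(f\),
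\begin{equation}\label{eq:hyp}
\Big\|\Big(\sum|f_I|^2\phi_I^2\Big)^{1/2}\Big\|_p\le C\|Sf\|_Z .
\end{equation}
Then there are finitely supported probability vectors \((\pi^n_m)_{m\ge n}\) and measurable maps \(c_j:\Omega\to[0,\infty)\), \(t_j:\Omega\to\Delta\) with the following properties, where \(\nu_\omega=\sum_jc_j(\omega)\delta_{t_j(\omega)}\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every dyadic set \(A\), the functions
\[
u_n(A)=\sum_m\pi^n_m\sum_{K\in\DD_m,\ K\subset A}\phi_K^2
\]
satisfy \(u_n(A)^{1/2}\to\nu(A)^{1/2}\) in \(L^p(\mu)\).
\item For every \(j\), the image under \(t_j\) of the restriction of \(\mu\) to \(\{c_j>0\}\) is absolutely continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Every sequence \((v_n)\) of nonnegative measurable functions has convex combinations \(u_n\in\operatorname{conv}(v_n,v_{n+1},\dots)\) that converge almost everywhere in \([0,\infty]\) \cite[Lemma~A1.1]{DS}. Apply this on the disjoint union of countably many copies of \(\Omega\), one for each dyadic set. We obtain weights \(\pi^n_m\) for which every \(u_n(A)\) converges almost everywhere to a limit \(\nu(A)\).

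By \eqref{eq:hyp}, Lemma~\ref{lem:UI} applies with \(r=2\) and \(\psi_m^2=\sum_{K\in\DD_m}\phi_K^2\). Hence the limits are finite, \(u_n(A)^{1/2}\to\nu(A)^{1/2}\) in \(L^p\), and
\begin{equation}\label{eq:nuA}
\|\nu(A)^{1/2}\|_p\le C\|\one_A\|_Z .
\end{equation}
For almost every \(\omega\), the set function \(\nu_\omega\) is finitely additive on the clopen subsets of \(\Delta\). It therefore extends to a finite Borel measure.

Let \(\nu^c_\omega\) be the nonatomic part of \(\nu_\omega\). Fix \(d\). In each \(I\in\DD_n\) choose one subinterval of level \(n+d\), uniformly and independently, and let \(A_n\) be the union of the chosen intervals. Then \(|A_n|=2^{-d}\). For fixed \(\omega\), the random variable \(2^d\nu^c_\omega(A_n)\) has mean \(\nu^c_\omega(\Delta)\) and variance at most
\[
2^d\sum_{K\in\DD_{n+d}}\nu_\omega^c(K)^2\longrightarrow0\qquad(n\to\infty).
\]
Fatou's lemma and \eqref{eq:nuA} give
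\[
\int\nu^c(\Delta)^{p/2}\,d\mu
\le\liminf_n\mathbb E\int\big(2^d\nu(A_n)\big)^{p/2}\,d\mu
\le C^p\big(2^{d/2}\|\one_{(0,2^{-d})}\|_Z\big)^p .
\]
By \eqref{eq:fund}, \(\nu^c=0\) almost everywhere. List the atoms by decreasing mass, ordering atoms of equal mass by position. This gives measurable \(c_j\) and \(t_j\), and proves (i).

By monotone convergence, \eqref{eq:nuA} extends to open sets. Also \(\|\one_A\|_Z\to0\) as \(|A|\to0\), by \eqref{eq:fund}. Hence \(\nu(E)=0\) almost everywhere for each Borel null set \(E\). Since \(c_j\one_{\{t_j\in E\}}\le\nu(E)\), assertion (ii) follows.
\end{proof}

We record how the proposition will be used. For a dyadic set \(A\) and large \(n\), put
\[
g_n(A)=\sum_m(\pi^n_m)^{1/2}r_m\one_A .
\]
This block has Haar support in levels at least \(n\), and \(Sg_n(A)=\one_A\). If \(J\) maps the Haar functions to disjoint blocks and \(\phi_I=S(Jh_I)\), then
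\begin{equation}\label{eq:realize}
S\big(Jg_n(A)\big)=u_n(A)^{1/2}\longrightarrow\nu(A)^{1/2}\quad\text{in }L^p .
\end{equation}
Moreover, the lowest level in the Haar support of \(Jg_n(A)\) tends to infinity, because only finitely many of the disjoint blocks \(Jh_K\) can meet a given level.

\section{Transfer of fixed copies}\label{sec:transfer}

Throughout this section \(1\le p<2\), the space \(Y\) has a \(1\)-unconditional basis, and \(T:\HH^p\to Y\) has norm at most \(1\).

\subsection{Sequence spaces}

\begin{proposition}\label{prop:seq}
Suppose that \(T\) fixes a copy of \(\ell^r\), where \(p<r<2\). Then there is a disjoint operator \(W:X_p\to Y\) such that \(W\prec T\) and
\begin{equation}\label{eq:seq-lower}
\|W\one_F\|\ge1\qquad\text{for every finite }F\subset\Gamma\text{ with }w(F)\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
The basis of \(\ell^r\) is weakly null. After passing to a subsequence, perturbing, and rescaling, we have disjoint blocks \(x_i\) with
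\[
\|a\|_{\ell^r}\le\Big\|T\sum a_ix_i\Big\|,
\qquad
\Big\|\sum a_ix_i\Big\|_{\HH^p}\le C\|a\|_{\ell^r}.
\]
By Lemma~\ref{lem:UI}, there is \(\kappa>0\) such that
\begin{equation}\label{eq:kappa}
\Big\|\one_E\,S\Big(\sum a_ix_i\Big)\Big\|_p\le\tfrac12\|a\|_{\ell^r}
\qquad\text{whenever }|E|\le\kappa .
\end{equation}

\emph{Step 1: a weak-type estimate.} Choose \(C_0\) with \(C^pC_0^{-p/r}\le\kappa/4\). Take a maximal family of pairwise disjoint sets \(E_l\) for which there exist \(i_l\) and \(\lambda_l>0\) with
\[
Sx_{i_l}>\lambda_l\ \text{ on }E_l,\qquad |E_l|>C_0\lambda_l^{-r}.
\]
The family is countable. Put \(a_i=\sup\{\lambda_l^{-1}:i_l=i\}\), with \(\sup\varnothing=0\). Then \(\|a\|_{\ell^r}^r\le C_0^{-1}\), and \(S(\sum a_ix_i)>1\) on \(\bigcup E_l\). Hence the complement \(G\) of \(\bigcup E_l\) satisfies \(|\Delta\setminus G|\le\kappa/4\). By maximality,
\begin{equation}\label{eq:weak}
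|G\cap\{Sx_i>\lambda\}|\le C_0\lambda^{-r}\qquad\text{for all }i\text{ and }\lambda>0 .
\end{equation}
Let \(\bar x_i\) be the part of \(x_i\) on the intervals \(I\) with \(|I\cap G|\ge\frac34|I|\). The union of all other dyadic intervals has measure at most \(4|\Delta\setminus G|\le\kappa\). So \eqref{eq:kappa} gives
\begin{equation}\label{eq:xbar}
\Big\|T\sum a_i\bar x_i\Big\|\ge\tfrac12\|a\|_{\ell^r}.
\end{equation}

\emph{Step 2: truncation.} Let \(x_i[\lambda]\) be the part of \(\bar x_i\) on the intervals \(I\) with
\[
|I\cap G\cap\{Sx_i>\lambda\}|\le\tfrac14|I| .
\]
At least half of each such interval in the Haar support of \(\bar x_i\) lies in \(G\cap\{Sx_i\le\lambda\}\). By \eqref{eq:weak},
\begin{equation}\label{eq:low}
\|x_i[\lambda]\|_2^2\le2\int_{G\cap\{Sx_i\le\lambda\}}(Sx_i)^2\lesssim\lambda^{2-r}.
\end{equation}
The square function of \(\bar x_i-x_i[\lambda]\) vanishes outside a set of measure at most \(4C_0\lambda^{-r}\). H\"older's inequality and \eqref{eq:low} therefore give
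\[
\|x_i[2\lambda]-x_i[\lambda]\|_{\HH^p}^p
\lesssim\lambda^{(2-r)p/2}\lambda^{-r(1-p/2)}=\lambda^{p-r}.
\]
Since \(x_i[\lambda]=\bar x_i\) for large \(\lambda\), summation by \eqref{eq:upper} yields
\begin{equation}\label{eq:high}
\|\bar x_i-x_i[\lambda]\|_{\HH^p}^p\lesssim\lambda^{p-r}.
\end{equation}

For \(N>1\) and \(0<v\le1\), define
\[
\xi_{i,v}=v^{1/r}\big(x_i[Nv^{-1/r}]-x_i[N^{-1}v^{-1/r}]\big).
\]
By \eqref{eq:low} and \eqref{eq:high},
\begin{equation}\label{eq:xi}
\|\xi_{i,v}\|_2^2\lesssim N^{2-r}v,\qquad
\|\xi_{i,v}\|_{\HH^p}^p\lesssim N^{r-p}v .
\end{equation}
The same estimates show that \(v^{1/r}\bar x_i-\xi_{i,v}=e'+e''\), where \(e'\) and \(e''\) are parts of \(v^{1/r}\bar x_i\) with
\[
\|e'\|_2^2\lesssim N^{r-2}v,\qquad\|e''\|_{\HH^p}^p\lesssim N^{p-r}v .
\]
Both exponents of \(N\) are negative here. By \eqref{eq:upper} and \eqref{eq:xbar}, we can fix \(N\) so large that
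\begin{equation}\label{eq:quarter}
\Big\|T\sum_n\xi_{i_n,v_n}\Big\|\ge\tfrac14
\end{equation}
for every finite sum with distinct indices \(i_n\) and \(1\le\sum v_n\le2\).

\emph{Step 3: the operator.} For fixed \(v\), the sequence \((\xi_{i,v})_i\) is bounded and orthogonal in \(L^2\), so it is weakly null in \(\HH^p\). Enumerate \(\Gamma\). As in Lemma~\ref{lem:faithful}, choose distinct indices \(i(\gamma)\) and finitely supported vectors \(y_\gamma\in Y\) with disjoint supports such that \(\xi_\gamma=\xi_{i(\gamma),w_\gamma}\) satisfies
\[
\sum_\gamma\|T\xi_\gamma-y_\gamma\|\,\big(1+\|e_\gamma\|_{X_p}^{-1}\big)\le\tfrac18 .
\]
Here \((e_\gamma)\) is the unit vector basis of \(X_p\). By \eqref{eq:upper} and \eqref{eq:xi}, \(Ue_\gamma=\xi_\gamma\) defines an operator \(U:X_p\to\HH^p\). Put \(We_\gamma=8y_\gamma\). Then \(W-8TU\) is compact, and \eqref{eq:quarter} gives \(\|W\one_F\|\ge1\) when \(1\le w(F)\le2\). Every finite set of weight at least \(1\) contains such an \(F\), so \eqref{eq:monotone} completes the proof.
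\end{proof}

\subsection{Function spaces}

\begin{proposition}\label{prop:fun}
Suppose that \(T\) fixes a copy of a non-Hilbertian r.i.\ space \(Z\), and let \(0<\theta\le1\). Then there is a disjoint operator \(W:\HH^p\to Y\) such that \(W\prec T\) and, for all blocks \(f\) and all \(\lambda>0\),
\begin{equation}\label{eq:fun-lower}
\|Wf\|\ge\lambda\qquad\text{whenever }|\{Sf\ge\lambda\}|\ge\theta .
\end{equation}
\end{proposition}

\begin{proof}
Since \(Z\) embeds in \(\HH^p\), it has cotype \(2\), and Lemma~\ref{lem:ri} applies. Apply Lemma~\ref{lem:faithful}, with target \(\HH^p\), to the embedding of \(Z\). By \eqref{eq:small}, we obtain a linear map \(J\) that sends the Haar functions to disjoint blocks and satisfies
\[
\|TJf\|\asymp\|Jf\|_{\HH^p}\asymp\|f\|_Z
\]
for all blocks \(f\). The middle term does not change when the signs of the coefficients are changed. By \eqref{eq:MK}, all three terms are therefore comparable to \(\|Sf\|_Z\). After rescaling,
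\begin{equation}\label{eq:J}
\|Sf\|_1\le\|TJf\|,\qquad\|Jf\|_{\HH^p}\lesssim\|Sf\|_Z .
\end{equation}
Apply Proposition~\ref{prop:measure} on \(\Omega=\Delta\) with \(\phi_I=S(Jh_I)\). Let \(\rho_j\) be the density of the image measure in part (ii) of that proposition. Put \(\eps=\theta/8\).

\emph{Step 1: finitely many atoms.} For \(j\le N\), set
\[
\Omega_j=\{c_j>0,\ \nu(\Delta)\le N,\ \rho_j\circ t_j\le N\},
\qquad
\sigma=\nu-\sum_{j\le N}\one_{\Omega_j}c_j\delta_{t_j}.
\]
As \(N\to\infty\), \(\sigma(\Delta)\to0\) almost everywhere. By dominated convergence, we can fix \(N\) with \(\|\sigma(\Delta)^{1/2}\|_p\le\eps\). For \(I\in\DD\), let
\[
A_I=\bigcup_{j\le N}\big(\Omega_j\cap t_j^{-1}(I)\big).
\]
Then
\begin{equation}\label{eq:split}
\one_{A_I}\nu(I)\le N\sum_{j\le N}\one_{\Omega_j}\,\one_I\circ t_j,
\qquad
\one_{\Delta\setminus A_I}\,\nu(I)\le\sigma(I).
\end{equation}

\emph{Step 2: splitting the embedding.} Let \((\eps_I)\) be \(\eps\)-small. For each \(I\) in turn, first approximate \(A_I\) in measure by a dyadic set \(A'_I\). Then choose \(g_I=g_n(I)\) with \(n\) very large. We may require that the blocks \(g_I\) are disjoint, and that each interval in the Haar support of \(Jg_I\) is either contained in \(A'_I\) or disjoint from it. Split \(Jg_I=z'_I+z''_I\) accordingly. Then \(Sz'_I=\one_{A'_I}S(Jg_I)\), and similarly for \(z''_I\). By \eqref{eq:realize}, the choices can be made so that
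\[
\|Sz'_I-\one_{A_I}\nu(I)^{1/2}\|_p\le\eps_I,
\qquad
\|Sz''_I-\one_{\Delta\setminus A_I}\nu(I)^{1/2}\|_p\le\eps_I .
\]
Define \(Uf=\sum f_Iz'_I\) and \(Rf=\sum f_Iz''_I\). Both are sums of disjoint blocks. Minkowski's inequality, \eqref{eq:small}, and \eqref{eq:split} give
\[
\|Uf\|_{\HH^p}
\le N^{1/2}\sum_{j\le N}\|\one_{\Omega_j}(Sf)\circ t_j\|_p+\eps\|Sf\|_1
\le\big(N^{3/2+1/p}+\eps\big)\|f\|_{\HH^p}.
\]
The last inequality uses \(\rho_j\circ t_j\le N\) on \(\Omega_j\). Thus \(U\) is bounded on \(\HH^p\). In the same way,
\[
\|Rf\|_{\HH^p}
\le\Big\|\Big(\int(Sf)^2\,d\sigma\Big)^{1/2}\Big\|_p+\eps\|Sf\|_1
\le2\eps\|Sf\|_\infty .
\]
Now \(Uf+Rf=J(\sum f_Ig_I)\) and \(S(\sum f_Ig_I)=Sf\). Hence \eqref{eq:J} yields
\begin{equation}\label{eq:TU}
\|TUf\|\ge\|Sf\|_1-\tfrac\theta4\|Sf\|_\infty .
\end{equation}

\emph{Step 3: the operator.} Apply Lemma~\ref{lem:faithful} to \(TU\), with a \((\theta/4)\)-small family of errors, and put \(W_0h_I=y_I\). Then \(W_0\) is a disjoint operator, and \(W_0-TU\Theta\) is compact. Since \(\Theta\) preserves the distribution of \(Sf\), estimates \eqref{eq:TU} and \eqref{eq:small} give
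\[
\|W_0f\|\ge\|Sf\|_1-\tfrac\theta2\|Sf\|_\infty .
\]
If \(|\{Sf\ge\lambda\}|\ge\theta\), then \(\|S\tau_\lambda f\|_1\ge\theta\lambda\) and \(\|S\tau_\lambda f\|_\infty\le\lambda\). By \eqref{eq:monotone},
\[
\|W_0f\|\ge\|W_0\tau_\lambda f\|\ge\theta\lambda/2 .
\]
Take \(W=2W_0/\theta\).
\end{proof}

\subsection{Proof of the transfer theorem}

\begin{proof}[Proof of Theorem B]
(i) Let \(W\) be given by Proposition~\ref{prop:seq}, and let \(p<s<2\). For \(b\in\ell^s\), put \((Qb)_{(j,k)}=2^{k/s}b_j\). Suppose that \(\|b\|_{\ell^s}=1\). Summing geometric series gives, for each \(j\),
\[
\sum_{k:\,2^k|b_j|^s\le1}2^{-k}|2^{k/s}b_j|^2
+\sum_{k:\,2^k|b_j|^s>1}2^{-k}|2^{k/s}b_j|^p\lesssim|b_j|^s .
\]
Thus \(Q:\ell^s\to X_p\) is bounded. Suppose also that \(b\) is finitely supported. For \(b_j\ne0\), choose \(k_j\ge0\) with \(|b_j|^s\le2^{-k_j}<2|b_j|^s\). The set \(F\) of pairs \((j,k_j)\) has \(w(F)\ge1\), and \(|Qb|\ge2^{-1/s}\) on \(F\). By \eqref{eq:monotone} and \eqref{eq:seq-lower}, \(\|WQb\|\ge2^{-1/s}\). So \(W\) fixes a copy of \(\ell^s\), and Lemma~\ref{lem:compact} shows that \(T\) does too.

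The vectors \(e_{(j,0)}\) span \(\ell^2\) in \(X_p\). Their images under \(W\) are disjointly supported and have norm at least \(1\). If \(Y\) has cotype \(2\), these images satisfy a lower \(\ell^2\) estimate. Hence \(W\) and \(T\) fix a copy of \(\ell^2\).

(ii) Let \(M\subset\HH^p\) contain no copy of \(\ell^p\), and let \(M_1\subset\HH^p\) be a copy of \(M\oplus\ell^2\). Every operator \(\ell^p\to\ell^2\) is strictly singular, so \(M_1\) contains no copy of \(\ell^p\) either. Choose \(\theta\) for \(M_1\) by Lemma~\ref{lem:KP}, and then \(W\) by Proposition~\ref{prop:fun}. Applying \eqref{eq:fun-lower} to the partial sums of a unit vector \(f\in M_1\) gives \(\|Wf\|\ge\theta\). Since \(M_1\) is isomorphic to its hyperplanes, \(T\) fixes a copy of \(M_1\), and hence of \(M\). The last assertion follows because \(L^s\), \(p<s\le2\), embeds in \(H^p\) and contains no copy of \(\ell^p\).
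\end{proof}

\section{The diagonal factorization}\label{sec:diag}

In this section \(1\le p<2\) and \(Y=\HH^p\).

\subsection{Rosenthal's space}

\begin{proposition}\label{prop:Xp}
If a disjoint operator \(W:X_p\to\HH^p\) satisfies \eqref{eq:seq-lower}, then \(\Id_{X_p}\) factors through \(W\).
\end{proposition}

\begin{proof}
Put \(y_\gamma=We_\gamma\) and \(\langle f,g\rangle=\int f\bar g\). Lemma~\ref{lem:UI} applies with \(r=2\) and \(\psi_\gamma=w_\gamma^{-1/2}Sy_\gamma\). Hence there is \(\Lambda>0\) such that \(\|\min\{S(W\one_F),\Lambda\}\|_p\ge\frac12\) for all finite \(F\) with \(w(F)=1\). Consequently,
\begin{equation}\label{eq:Lambda}
\int\min\{S(W\one_F),\Lambda\}^2\ge\tfrac14 .
\end{equation}

\emph{Step 1: one functional.} Fix \(k,m\ge0\), and put \(v=2^{-k}\). We claim that for infinitely many \(j\) there is a block \(\eta\), whose Haar support is contained in that of \(y_{(j,k)}\) and lies in levels at least \(m\), such that
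\begin{equation}\label{eq:eta}
S\eta\le\Lambda,\qquad
\int_I(S\eta)^2\le\Lambda^2v|I|\quad(I\in\DD_m),\qquad
\langle y_{(j,k)},\eta\rangle\ge v/8 .
\end{equation}
For large \(j\), the Haar support of \(y_{(j,k)}\) lies in levels at least \(m\). Put \(z_j=\tau_\Lambda y_{(j,k)}\) and \(\alpha_j(I)=\int_I(Sz_j)^2\). Pass to a subsequence along which \(\alpha_j(I)\to\alpha(I)\) for every \(I\in\DD_m\). If \(F\) consists of \(2^k\) pairs \((j,k)\), then
\[
\min\{S(W\one_F),\Lambda\}^2\le\min\Big\{\sum_{(j,k)\in F}(Sz_j)^2,\Lambda^2\Big\}.
\]
Integrate over each \(I\in\DD_m\), use \eqref{eq:Lambda}, and let the indices in \(F\) tend to infinity along the subsequence. This gives
\[
\sum_{I\in\DD_m}\min\{\alpha(I),\Lambda^2v|I|\}\ge v/4 .
\]
For large \(j\) in the subsequence, the same sum with \(\alpha_j\) in place of \(\alpha\) is at least \(v/8\). Define \(\eta\) by multiplying the part of \(z_j\) inside \(I\) by \(\min\{1,\Lambda^2v|I|/\alpha_j(I)\}\), for each \(I\in\DD_m\) with \(\alpha_j(I)>0\). The first two conditions in \eqref{eq:eta} are immediate. The third follows because the coefficients of \(z_j\) are those of \(y_{(j,k)}\) multiplied by numbers in \([0,1]\).

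\emph{Step 2: the left inverse.} Enumerate \(\Gamma\) as \((\gamma_n)\), and write \(w_n=w_{\gamma_n}\). By induction, Step~1 gives distinct \(\gamma'_n\in\Gamma\) of weight \(w_n\), integers \(0=m_0<m_1<\cdots\), and blocks \(\eta_n\) with Haar support in the levels \([m_{n-1},m_n)\). They satisfy \eqref{eq:eta} for \(y_{\gamma'_n}\), \(v=w_n\), and \(m=m_{n-1}\).

Let \(g=\sum b_n\eta_n\) be a finite sum. If \(p>1\), its terms are martingale differences for the filtration generated by the partitions \(\DD_{m_n}\). Their conditional variances are at most \(\Lambda^2w_n|b_n|^2\). With \(p'=p/(p-1)\), we also have \(\|\eta_n\|_{p'}^{p'}\lesssim\|S\eta_n\|_{p'}^{p'}\le\Lambda^{p'}w_n\). The Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Bu} gives
\[
\|g\|_{p'}\lesssim\Big(\sum w_n|b_n|^2\Big)^{1/2}+\Big(\sum w_n|b_n|^{p'}\Big)^{1/p'} .
\]
If \(p=1\), let \(I\) have level in \([m_{n-1},m_n)\). By \eqref{eq:eta},
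\[
\frac1{|I|}\sum_{K\subset I}|g_K|^2|K|
\le\Lambda^2\Big(|b_n|^2+\sum_{l>n}w_l|b_l|^2\Big).
\]
Thus the dyadic BMO norm of \(g\) is \(\lesssim\sup|b_n|+(\sum w_n|b_n|^2)^{1/2}\).

In both cases, the bound is equivalent to the norm of \(b\) in the dual of \(X_p\) for the pairing \(\sum w_na_{\gamma_n}\bar b_n\). By H\"older's inequality if \(p>1\), and by Fefferman's inequality \cite[Section~1.2]{Mu05} if \(p=1\), the map
\[
Vf=\sum_nw_n^{-1}\langle f,\eta_n\rangle e_{\gamma_n}
\]
is therefore bounded from \(\HH^p\) to \(X_p\). The map \(Ue_{\gamma_n}=e_{\gamma'_n}\) is an isometry of \(X_p\) into itself. The operator \(VWU\) is diagonal with entries at least \(1/8\), so it is invertible.
\end{proof}

\subsection{The whole space}

\begin{proposition}\label{prop:Hp}
Let \(W:\HH^p\to\HH^p\) be a disjoint operator such that \(\|Wf\|_{\HH^p}\ge1\) for every block \(f\) with \(Sf\equiv1\). Then \(\Id_{\HH^p}\) factors through \(W\).
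\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:measure} with \(Z=L^p\) and \(\phi_I=S(Wh_I)\). By \eqref{eq:realize}, \(\|\nu(\Delta)^{1/2}\|_p\ge1\). Hence there are \(j\) and \(\delta>0\) such that \(B=\{c_j\ge\delta^2\}\) has positive measure. The image \(\beta\) of Lebesgue measure on \(B\) under \(t=t_j\) is absolutely continuous. So for every dyadic set \(A\),
\[
\beta(A\cap\{r_n=\pm1\})\longrightarrow\beta(A)/2 .
\]
We can therefore choose a faithful system with \(\beta(\Delta_I)\ge\frac12|B||I|\) for every \(I\).

Let \((\eps_I)\) be \(\eps\)-small. By \eqref{eq:realize}, choose disjoint blocks \(g_I=g_n(\Delta_I)\), with \(n\) depending on \(I\), such that
\[
\|S(Wg_I)-\nu(\Delta_I)^{1/2}\|_p\le\eps_I .
\]
The map \(Uh_I=g_I\) is an isometry of \(\HH^p\) into itself. Since \(\nu(\Delta_I)\ge\delta^2\one_B\,\one_{\Delta_I}\circ t\), we obtain
\[
\begin{aligned}
\|WUf\|_{\HH^p}
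&\ge\delta\Big\|\Big(\sum|f_I|^2\one_{\Delta_I}\Big)^{1/2}\Big\|_{L^p(\beta)}-\eps\|f\|_{\HH^p}\\
&\ge\big(\delta(|B|/2)^{1/p}-\eps\big)\|f\|_{\HH^p}.
\end{aligned}
\]
For small \(\eps\), the disjoint operator \(WU\) is an isomorphic embedding.

After composing with a unimodular Haar multiplier, we may assume that \(WU\) is the complexification of an embedding of real \(\HH^p\) into itself. Every subspace of real \(\HH^p\) that is isomorphic to \(\HH^p\) contains a complemented copy of \(\HH^p\). This is \cite[Theorem~9.1]{JMST} for \(p>1\) and the theorem of \cite{Mu88} for \(p=1\). Hence the identity factors through the real embedding, and we complexify this factorization.
\end{proof}

\begin{proof}[Proof of Theorem A for \(H^p\)]
In (i), (a) implies (c) by Propositions~\ref{prop:seq} and~\ref{prop:Xp} and Lemma~\ref{lem:compact}. The space \(X_p\) contains \(\ell^s\) for \(p<s<2\), by the proof of Theorem~B(i). The vectors \(e_{(j,0)}\) span \(\ell^2\), and the vectors \(e_{(1,k)}\), whose total weight is finite, span \(\ell^p\). With \eqref{eq:ambient}, this shows that (c) implies (b). Clearly (b) implies (a).

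In (ii), (a) clearly implies (b). Proposition~\ref{prop:fun} with \(\theta=1\), Proposition~\ref{prop:Hp}, and Lemma~\ref{lem:compact} show that (b) implies (c). Finally, (c) implies (a), since \(L^r\) embeds in \(H^p\) for \(p<r<2\).
\end{proof}

\section{The case of \texorpdfstring{\(L^1\)}{L1}}\label{sec:L1}

The space \(L^1\) has no unconditional basis, so we use kernels instead. By Kalton's representation theorem \cite[Theorem~3.1]{Ka78}, every operator \(T\) on \(L^1\) has the form
\[
Tf(s)=\int f\,d\kappa_s\quad\text{a.e.},
\]
where \((\kappa_s)\) is a measurable family of finite complex measures with \(\int|\kappa_s|(E)\,ds\lesssim|E|\) for Borel sets \(E\). In particular, \(|T|f(s)=\int f\,d|\kappa_s|\) defines an operator on \(L^1\).

\begin{proof}[Proof of Theorem A for \(L^1\)]
Only the implication (b)\(\Rightarrow\)(c) needs proof. Let \(Z\) be a non-Hilbertian r.i.\ space, and let \(J:Z\to L^1\) be an operator with \(TJ\) bounded below. Then \(Z\) has cotype \(2\). Put \(\phi_I=|Jh_I|\) and \(\phi'_I=|TJh_I|\). By Khintchine's inequality and \eqref{eq:MK},
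\[
\Big\|\Big(\sum|f_I|^2\phi_I^2\Big)^{1/2}\Big\|_1
\asymp\|Sf\|_Z\asymp
\Big\|\Big(\sum|f_I|^2(\phi'_I)^2\Big)^{1/2}\Big\|_1 .
\]
Apply Proposition~\ref{prop:measure} on the disjoint union of two copies of \(\Delta\). This gives random measures \(\nu=\sum c_j\delta_{t_j}\) and \(\nu'=\sum c'_j\delta_{t'_j}\), formed with the same weights, and \(\nu'\) is not zero. We take Borel versions of all these maps.

\emph{Step 1: matching the atoms.} Minkowski's inequality gives \(u'_n(I)^{1/2}\le|T|(u_n(I)^{1/2})\). Passing to the limit in \(L^1\), we find that for almost every \(s\),
\[
\nu'_s(I)^{1/2}\le\int\nu_\omega(I)^{1/2}\,d|\kappa_s|(\omega)<\infty
\qquad\text{for all }I\in\DD .
\]
Choose \(l\) such that \(\{c'_l>0\}\) has positive measure, and write \(t'=t'_l\). Let \(I\) shrink to the point \(t'(s)\). By dominated convergence,
\[
\int\nu_\omega(\{t'(s)\})^{1/2}\,d|\kappa_s|(\omega)>0
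\qquad\text{for almost every }s\in\{c'_l>0\}.
\]
For each such \(s\), the measure \(\kappa_s\) has a nonzero restriction to one of the sets \(\{c_j>0,\ t_j=t'(s)\}\). This restriction is nonzero on some dyadic interval. There are only countably many choices, so we can fix \(t=t_j\) and a Borel set \(D\subset\{c_j>0\}\) such that
\[
\alpha(s)=\kappa_s\big(D\cap\{t=t'(s)\}\big)\ne0
\]
on a subset of \(\{c'_l>0\}\) of positive measure.

Put \(Uf=\one_D\,f\circ t\), and let \(\sigma_s\) be the image of \(\kappa_s|_D\) under \(t\). For bounded Borel functions \(f\),
\[
TUf(s)=\int f\,d\sigma_s,\qquad\sigma_s(\{t'(s)\})=\alpha(s).
\]

\emph{Step 2: isolating one atom.} Choose \(\delta>0\), \(I\in\DD\), and a set \(B\subset\{c'_l>0\}\) of positive measure such that, for \(s\in B\),
\[
t'(s)\in I,\qquad|\alpha(s)|\ge\delta,\qquad|\sigma_s|(I\setminus\{t'(s)\})\le\delta/4 .
\]
Let \(\beta\) be the image of Lebesgue measure on \(B\) under \(t'\), and let \(\rho\) be the image of Lebesgue measure on \(D\) under \(t\). Both are absolutely continuous. For Borel sets \(E\subset I\), put
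\[
\beta_1(E)=\int_B|\sigma_s|(E\setminus\{t'(s)\})\,ds .
\]
Then \(\beta_1(I)\le\delta\beta(I)/4\). The Hahn decomposition gives \(G\subset I\) with \(\beta(G)>0\) and \(\beta_1\le\delta\beta/2\) on \(G\). Shrinking \(G\), we may also assume that \(\rho\lesssim\beta\) on \(G\). Thus \(U:L^1(G,\beta)\to L^1\) is bounded.

Define \(V:L^1\to L^1(G,\beta)\) by
\[
\int_EVg\,d\beta=\int_{B\cap\{t'\in E\}}\frac{g(s)}{\alpha(s)}\,ds,\qquad E\subset G .
\]
If \(f\) is bounded and vanishes outside \(G\), then for almost every \(s\in B\),
\[
TUf(s)=\alpha(s)f(t'(s))+\int_{I\setminus\{t'(s)\}}f\,d\sigma_s .
\]
The operator \(V\) maps the first term to \(f\). Hence
\[
\|VTUf-f\|_{L^1(G,\beta)}\le\delta^{-1}\int|f|\,d\beta_1\le\tfrac12\|f\|_{L^1(G,\beta)} .
\]
So \(VTU\) is invertible. Since \(\beta\) is nonatomic, \(L^1(G,\beta)\simeq L^1\), and the proof is complete.
\end{proof}

\section{Exponent sets and critical examples}\label{sec:class}

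\begin{lemma}\label{lem:noLr}
If \(1\le p,r<2\), then \(L^r\) does not embed in \(X_p\).
\end{lemma}

\begin{proof}
Put \(\Phi(a)=\sum w_\gamma\min\{|a_\gamma|^p,|a_\gamma|^2\}\). This quantity is additive on disjointly supported vectors, and a set is bounded in \(X_p\) if and only if \(\Phi\) is bounded on it.

Suppose that \(L^r\) embeds in \(X_p\). Then so does \(\ell^r(\ell^2)\), and each row of its basis is weakly null. Hence, for every \(N\), there are disjointly supported vectors \(z_{ij}\in X_p\), \(1\le i,j\le N\), such that
\[
\Big\|\sum_jz_{ij}\Big\|\lesssim N^{1/2}\quad\text{for each }i,
\qquad
\Big\|\sum_iz_{i,j(i)}\Big\|\gtrsim N^{1/r}\quad\text{for each choice of }j(i).
\]
The constants do not depend on \(N\). By the first estimate and additivity, we can choose \(j(i)\) with \(\Phi(N^{-1/2}z_{i,j(i)})\lesssim1/N\). Then \(\Phi(N^{-1/2}\sum_iz_{i,j(i)})\lesssim1\), so \(N^{1/r}\lesssim N^{1/2}\). This is false for large \(N\).
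\end{proof}

\begin{proof}[Proof of Theorem C]
\emph{Necessity.} Since \(L^r\) contains \(\ell^r\) and \(\ell^2\), we have \(\FL(T)\subset\Fl(T)\) and
\[
\FL(T)\ne\varnothing\iff2\in\FL(T)\iff2\in\Fl(T).
\]
Also \(1\notin\FL(T)\). Every \(r\in\Fl(T)\) satisfies \eqref{eq:ambient} for both \(u=p\) and \(u=q\).

If \(p\ge2\), these facts leave rows 1 and 2, together with rows 3--5 when \(p=q>2\).

Let \(p<2\) and \(p<q\). An exponent \(r\ne2\) in \(\Fl(T)\) would satisfy \(p<q\le r<2\). Theorem~B(i) would then give a copy of \(\ell^s\) in \(H^q\) for \(p<s<q\), contrary to \eqref{eq:ambient}. So only rows 1 and 2 occur.

Let \(q\le p<2\). Suppose first that \(\Fl(T)\) does not meet \((p,2)\). Then \(\FL(T)\subset\{2\}\), because \(L^p\) contains \(\ell^r\) for \(p<r<2\). This leaves rows 1--4. In the remaining case, Theorem~B shows that \(\Fl(T)\supset(p,2]\), and that either \(\FL(T)=\{2\}\) or \(\FL(T)\supset(p,2]\). If \(p=q\), Theorem~A leaves rows 6 and 7. If \(q<p\), the inclusion \(\FL(T)\subset\Fl(T)\) leaves rows 6--10.

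\emph{Examples.} A projection fixes a copy of \(Z\) exactly when \(Z\) embeds in its range. Composing with an isomorphic embedding of the range does not change this. Row 1 is given by \(T=0\), and row 2 by a projection onto \(\ell^2\) followed by an embedding in \(H^q\).

In the ranges of rows 3--7, \(H^p\) embeds in \(H^q\). Projections onto \(\ell^p\) and \(\ell^p\oplus\ell^2\) give rows 3 and 4. Here \(L^p\) does not embed in \(\ell^p\oplus\ell^2\), because the operators on \(L^p\) that fix no copy of \(L^p\) form an ideal \cite{DJS}; for \(p=1\), recall that \(L^1\) does not embed in \(H^1\). The identity gives rows 5 and 7. For \(p<2\), Theorem~A(i) applied to the identity provides a projection \(P\) on \(H^p\) whose range is isomorphic to \(X_p\). By Lemma~\ref{lem:noLr}, it gives row 6.

Let \(q<p<2\), and let \(\iota:H^p\to H^q\) be the inclusion. It lies in row 9, by \cite[Theorem~A]{SL} for the symbol \(\varphi(z)=z\). By the argument of Lemma~\ref{lem:KP}, \(\iota\) is bounded below on every subspace that contains no copy of \(\ell^p\). Hence \(\iota P\) lies in row 8.

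Finally, let \(R:H^p\to H^q\) be the operator used for row 3. Regard \(\iota\oplus R\) as an operator \(H^p\to H^q\), using \(H^u\oplus H^u\simeq H^u\). Its exponent sets contain \([p,2]\) and \((p,2]\), respectively. Suppose that \((\iota J_1,RJ_2)\) were bounded below for some operators \(J_1,J_2:\HH^p\to H^p\). The operator \(R\) factors through \(\ell^p\), and every operator \(\ell^2\to\ell^p\) is compact. Therefore \(\|RJ_2(r_n\one_A)\|\to0\) for each dyadic set \(A\). By \eqref{eq:small}, we can choose a faithful system for which \(\|RJ_2\Theta\|\) is as small as we wish. Then \(\iota J_1\Theta\) is bounded below, contrary to \(p\notin\FL(\iota)\). Thus \(\iota\oplus R\) lies in row 10.
\end{proof}

\begin{proof}[Proof of Corollary D]
(i) Independence of \(r\) is part of Theorem~A. The projection \(P\) onto \(X_p\) shows that the inclusion is strict.

(ii) Apply Theorem~A to a projection onto the given subspace. It follows that the subspace contains a complemented copy of \(X_p\) in the first case, and of the whole space in the second. In the second case, Pe{\l}czy\'nski's decomposition method \cite[Section~2.2]{AK} applies, because \(H^p\simeq\ell^p(H^p)\) and \(L^1\simeq\ell^1(L^1)\).

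(iii) We may assume that \(M\) is infinite-dimensional. Let \(u_0\in[p,2]\) be the supremum of the types of \(M\), and suppose that \(u_0<2\). As a real space, \(M\) embeds in real \(L^1\). By the theorem of Guerre and Levy \cite{GL}, it contains a sequence that is equivalent, over the reals, to the basis of \(\ell^{u_0}\). Successive differences along a suitable subsequence are a small perturbation of disjoint blocks in \(\HH^p\). They therefore span a complex copy of \(\ell^{u_0}\) in \(M\). Since \(T\) is bounded below on this copy, part (i) excludes \(p<u_0<2\). Hence \(u_0=p\), and \(M\) contains \(\ell^p\).
\end{proof}

\end{document}
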